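# Optimal additive Steiner spanners in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any $n$ points in hyperbolic space $\mathbb H^d$ have a Steiner spanner with additive error $\varepsilon$ and at most $(C/\varepsilon)^{(d-1)/2}n$ edges, where $C$ is an absolute constant. The same graph has stretch $1+\varepsilon$. We prove a matching lower bound. This removes the inverse Ackermann, $\log(1/\varepsilon)$ and $d^{O(d)}$ factors from the best previous bound, and answers two questions of Kisfaludi-Bak and van Wordragen. We also obtain an approximate Voronoi diagram with additive error $\varepsilon$ whose size bound does not depend on $\varepsilon$. Finally, we show that the additive error $O(\log d)$ of Park and Vigneron is attainable with $78n$ edges in every dimension.

## 1. Introduction

Let $\rho$ be the distance in $\mathbb H^d$, of curvature $-1$. A *Steiner spanner* of a finite set $P\subset\mathbb H^d$ is a finite graph $G$ whose vertices are points of $\mathbb H^d$ and include $P$, and in which each edge $uv$ has length $\rho(u,v)$. Write $\rho_G$ for its shortest-path distance. The spanner has *additive error* $\Delta$ if $\rho_G\le\rho+\Delta$ on $P\times P$, and *stretch* $t$ if $\rho_G\le t\rho$ on $P\times P$.

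Throughout, $d\ge2$, $n=|P|\ge2$, $0<\varepsilon\le1$, and
$$M=\varepsilon^{-(d-1)/2},\qquad \varphi(x)=\min\{1,x\}.$$
Constants in $O(\cdot)$ are absolute unless they carry a subscript.

### Previous results

Park and Vigneron [PV] embedded $\mathbb H^d$ into a discrete metric space with additive distortion $O(\log d)$. They deduced three results for $n$-point sets:

- an embedding into a graph of size $2^{O(d)}n$ with additive distortion $O(\log d)$;
- a Steiner spanner with additive error $O(k\log d)$ and $2^{O(d)}n\lambda_k(n)$ edges, where $\lambda_k$ is the $k$th-row inverse Ackermann function;
- an approximate Voronoi diagram of size $2^{O(d)}n$ with additive error $O(\log d)$.

The best previous spanners for small error are due to Kisfaludi-Bak and van Wordragen [KW2]. They obtain additive error $\varepsilon$ with $d^{O(d)}M\log(\alpha(n)/\varepsilon)\,n$ edges, where $\alpha$ is the inverse Ackermann function. They obtain stretch $1+\varepsilon$ with $d^{O(d)}M\log(1/\varepsilon)\,n$ edges. They ask whether the $\log\alpha(n)$ term can be removed, and note that no direct lower bounds are known for additive hyperbolic spanners.

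In [KW1] they ask whether stretch $1+\varepsilon$ is possible with $O_d(Mn)$ edges. This would match the Euclidean lower bound of Bhore and Tóth [BT]. It was achieved in [KW3] for subsets of $\mathbb H^2$ of diameter at most $1/4$.

For nearest neighbours, Krauthgamer and Lee [KL] obtained constant additive error with quadratic space. The structures of [KW1, KW2] are dynamic, have multiplicative error, and use space that grows with $1/\varepsilon$.

### New results

**Theorem 1.** Every $n$-point set $P\subset\mathbb H^d$ has a Steiner spanner $G$ with $2^{O(d)}Mn$ edges and at most $n/3$ Steiner points such that
$$\rho_G(p,q)\le\rho(p,q)+\varepsilon\min\{1,\rho(p,q)\}\qquad(p,q\in P).$$
It can be computed in time $2^{O(d)}n(\log n+M)$.

Since $d\le2(d-1)$, the edge bound can be written $(C/\varepsilon)^{(d-1)/2}n$. Theorem 1 answers both questions above.

**Theorem 2.** For all $d,n,\varepsilon$ and $R>0$, there are $n$ points in $\mathbb H^d$, at pairwise distances at least $R$, for which every Steiner spanner with additive error $\varepsilon$ has at least
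$$\frac n{12}\min\Big\{n,\ (10^{-6}/\varepsilon)^{(d-1)/2}\Big\}$$
edges.

For fixed $d$, the optimal number of edges is therefore $\Theta_d(\min\{n^2,Mn\})$. For small fixed $\varepsilon$, an exponential dependence on $d$ is necessary.

**Theorem 3.** Every $n$-point set $P\subset\mathbb H^d$ has an approximate Voronoi diagram with at most $1+n/M$ regions and $2^{O(d)}M$ representatives per region, stored in space $2^{O(d)}n$. Given $a\in\mathbb H^d$, it returns in time $O(d\log n)+2^{O(d)}M$ a point $p\in P$ with
$$\rho(a,p)\le\rho(a,P)+\varepsilon\min\{1,\rho(a,P)\}.$$
It can be built in time $2^{O(d)}n(\log n+M)$.

**Theorem 4.** Every $n$-point set in $\mathbb H^d$ has a Steiner spanner with at most $78n$ edges and additive error $2\ln\min\{d\ln d,\ \ln n\}+O(1)$.

| Source | Additive error | Edges |
|---|---|---|
| [PV] | $O(k\log d)$ | $2^{O(d)}n\lambda_k(n)$ |
| [KW2] | $\varepsilon$ | $d^{O(d)}M\log(\alpha(n)/\varepsilon)\,n$ |
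| Theorem 1 | $\varepsilon$ | $2^{O(d)}Mn$ |
| Theorem 4 | $O(\min\{\log d,\log\log n\})$ | $78n$ |

Our constructions are static. We do not claim that the error in Theorem 4 is optimal. Section 8 adds a short version of the embedding of the whole space, with distortion $\varepsilon$.

### Method and credit

The additive spanners of [PV, KW2] lose some accuracy at each hop. They limit the number of hops by shortcutting trees, which is the source of the inverse Ackermann factors.

We instead reduce the problem on $n$ points to the same problem on $n/2^d$ Steiner points. We can then halve the permitted error in each round while the number of edges per round still decreases geometrically.

Steiner points at spacing $\sqrt\varepsilon$ go back to Le and Solomon [LS], and [KW2] has hyperbolic detour estimates related to Lemma 5. Separation by concentric balls is familiar from Euclidean approximate Voronoi diagrams [AMM]. Theorem 2 adapts the edge-direction argument of [LS, BT]. Theorem 4 uses the girth argument of [ADDJS] and union by size.

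### Conventions

Except in Section 5, $\mathbb H^d$ is the half-space $\{(x,z):x\in\mathbb R^{d-1},\,z>0\}$ with $ds^2=(|dx|^2+dz^2)/z^2$. The Euclidean norm is $|\cdot|$, and $\mathrm{Ball}(c,r)$ is a closed Euclidean ball. If $\bar q$ is the reflection of $q$ in the hyperplane $z=0$, then
$$e^{\rho(p,q)/2}=\frac{|p-q|+|p-\bar q|}{2\sqrt{z(p)z(q)}}.\tag{1}$$
The function $\ln z$ is 1-Lipschitz for $\rho$. The volume $\omega_d$ of the Euclidean unit ball satisfies
$$\omega_d\,d^{d/2}\le(2\pi e)^{d/2}\le4.14^d.\tag{2}$$

Running times refer to the real RAM with square roots, logarithms, and the floor and bit operations customary for quadtrees. We use the following standard facts [HP, Ch. 2], also used in [PV]. A compressed quadtree on $N$ points or dyadic cubes has $O(N)$ nodes and can be built in time $2^{O(d)}N\log N$. In time $O(d\log N)$ one can locate a point in it, or find the highest node contained in a given dyadic cube.

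## 2. Rings and portals

A *ring* is a pair $(c,r)$ with $c\in\mathbb R^d$ and $r>0$. It *separates* two points if one is at Euclidean distance at most $r$ from $c$ and the other is at distance at least $3r$. Rings are Euclidean objects and need not lie in the half-space. Put
$$m(\varepsilon)=75^d\varepsilon^{-(d-1)/2}.$$

**Lemma 5.** Every ring has a set of at most $m(\varepsilon)$ points of $\mathbb H^d$, called its *portals*, with the following property. If the ring separates $p,q\in\mathbb H^d$, then some portal $w$ satisfies
$$\rho(p,w)+\rho(w,q)\le\rho(p,q)+\varepsilon\varphi(\rho(p,q)).$$
The portals can be computed in time $2^{O(d)}m(\varepsilon)$.

*Proof.* Let $\delta=\sqrt\varepsilon/8$. Take the closed cells of the grid of side $\delta/\sqrt d$ that meet the unit sphere. They lie in the shell $1-\delta\le|x|\le1+\delta$, whose volume is at most $2d\delta(9/8)^{d-1}\omega_d$. By (2), their number is at most
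$$4.14^d\cdot2d\cdot(9/8)^{d-1}\delta^{1-d}\le m(\varepsilon).$$
They can be enumerated by a search through touching cells. Map their centres by $x\mapsto c+2rx$ and keep the images that lie in $\mathbb H^d$. These are the portals.

The geodesic from $p$ to $q$ contains a point $y$ with $|y-c|=2r$. Then $|y-p|\ge r$ and $|y-q|\ge r$. Put $z=z(y)$ and $t=r/z$.

We first show that $t\le\sqrt2$. One of $p,q$ lies on a geodesic ray from $y$ along which the height decreases. On that ray the vertical displacement from $y$ is at most $z$. The horizontal displacement is also at most $z$. This is clear for a vertical ray. On a semicircle of radius $R$, with $y$ at angle $\psi$ from the top, it is at most $R(1-\sin\psi)\le R\cos\psi=z$. Hence $r\le\sqrt2z$.

Put $a=\rho(p,y)$ and $b=\rho(y,q)$. A curve starting at $y$ has height at most $z+u$ after Euclidean length $u$. Therefore
$$a,b\ge\int_0^r\frac{du}{z+u}=\ln(1+t)\ge t/2.$$
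In particular $\coth a\le1+1/a\le4/t$, and likewise $\coth b\le4/t$.

Some image $w$ of a cell centre has $|w-y|\le\delta r$. The Euclidean segment $yw$ stays above height $z/2$. So $w$ is a portal, and $\eta:=\rho(y,w)\le2\delta t<1$.

We may assume $w\ne y$. Let $\theta$ be the angle $pyw$ and let $a'=\rho(p,w)$. Convexity of $\cosh$ and the hyperbolic law of cosines give
$$(a'-a)\sinh a\le\cosh a'-\cosh a=\cosh a\,(\cosh\eta-1)-\sinh a\sinh\eta\cos\theta.$$
Thus
$$\rho(p,w)-a\le(\cosh\eta-1)\coth a-\sinh\eta\cos\theta.$$
The same inequality holds for $q$, with $b$ in place of $a$ and $\pi-\theta$ in place of $\theta$. When we add the two, the cosine terms cancel. As $\cosh\eta-1\le\eta^2$, we obtain
$$\rho(p,w)+\rho(w,q)-\rho(p,q)\le\frac8t\cdot4\delta^2t^2=\frac{\varepsilon t}2.$$
Finally, $t\le\sqrt2$ and $t\le a+b=\rho(p,q)$, so $t/2\le\varphi(\rho(p,q))$. ∎

## 3. Few rings separate almost all pairs

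The next lemma is purely Euclidean. A *dyadic cube of level* $k\in\mathbb Z$ is a set $2^k(v+[0,1)^d)$ with $v\in\mathbb Z^d$.

**Lemma 6.** Let $B\subset\mathbb R^d$ have $N$ points, and let $s\ge1$. There is a family $\mathcal R$ of at most $2N/s$ rings, and for every $a\in\mathbb R^d$ a *record* $(B_a,\mathcal R_a)$ with $B_a\subseteq B$ and $\mathcal R_a\subseteq\mathcal R$, such that:

1. Every $b\in B\setminus B_a$ is separated from $a$ by a ring of $\mathcal R_a$.
2. The *cost* $|B_a|+s|\mathcal R_a|$ of each record is at most $3\cdot54^ds$. The total cost of the distinct records is at most $4\cdot54^dN$.
3. There is a set $\mathcal C$ of at most $54^dN/s$ dyadic cubes such that the record of $a$ is determined by the smallest cube of $\mathcal C$ containing $a$, or by the absence of such a cube.

All of this can be computed in time $2^{O(d)}N\log(N+1)$.

*Proof.* **Marking cubes.** We construct sets $I_k$ of weighted *items*. An item is either a point of $B$, of weight 1, or a marked cube, of weight $s$.

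Start at a level $k_0$ at which the points of $B$ lie in distinct cubes, and put $I_{k_0}=B$. To obtain $I_k$ from $I_{k-1}$, consider each level-$k$ cube $Q$. If the items inside $Q$ have total weight at least $2s$, mark $Q$ and replace them by the single item $Q$.

By induction, the items of $I_k$ are disjoint, they cover $B$, and each lies in one level-$k$ cube. Moreover,
$$\text{the items of }I_k\text{ in any level-}k\text{ cube weigh less than }2s\text{ in total.}\tag{3}$$
Each marking lowers the total weight by at least $s$. So at most $N/s$ cubes are marked, and $I_k$ is eventually a fixed set $I_\infty$. For large $k$, the set $B$ meets at most $2^d$ level-$k$ cubes. Hence $I_\infty$ weighs at most $\min\{N,2^{d+1}s\}$.

**Rings.** Let $Q$ be a marked cube of level $k$, with centre $c$ and circumradius $r=\sqrt d\,2^{k-1}$. Put its *inner ring* $(c,r)$ and its *outer ring* $(c,4r)$ in $\mathcal R$.

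Cubes of level $k-1$ have diameter $r$. Let $U(Q)$ be the union of those that meet $\mathrm{Ball}(c,3r)$, so that
$$\mathrm{Ball}(c,3r)\subseteq U(Q)\subseteq\mathrm{Ball}(c,4r).$$
The inner ring separates every point of $Q$ from every point outside $U(Q)$.

Let $J(Q)$ consist of the items of $I_{k-1}$ in the level-$(k-1)$ cubes that meet $\mathrm{Ball}(c,12r)$. These cubes lie in $\mathrm{Ball}(c,13r)$. By (2), there are at most $\omega_d(13\sqrt d)^d\le54^d$ of them. By (3), $J(Q)$ weighs at most $2\cdot54^ds$.

**Records.** Suppose that $a\in U(Q)$ for some marked $Q$. Choose such a $Q$ of lowest level $k$, breaking ties by a fixed order. Let $B_a$ be the set of point items in $J(Q)$. Let $\mathcal R_a$ consist of the outer ring of $Q$ and the inner rings of the cube items in $J(Q)$. The cost is at most $(2\cdot54^d+1)s$.

To check property 1, take $b\in B\setminus B_a$. If $|b-c|\ge12r$, the outer ring of $Q$ separates $a$ from $b$. Otherwise the item of $I_{k-1}$ covering $b$ belongs to $J(Q)$. It must be a marked cube $Q'$ of level less than $k$. By the choice of $Q$ we have $a\notin U(Q')$, so the inner ring of $Q'$ separates $a$ from $b$.

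If $a$ lies in no $U(Q)$, use the point items of $I_\infty$ and the inner rings of its cube items. Property 1 holds for the same reason, and the cost is the weight of $I_\infty$.

There is at most one record per marked cube, plus this last one. This gives property 2. For property 3, let $\mathcal C$ consist of the cubes that make up the sets $U(Q)$.

**Running time.** By (3), a marked cube has at least two children that meet $B$. It is therefore a branching node of the compressed quadtree of $B$, where we treat the $2^d$ orthants separately. One bottom-up pass finds all marks.

To list the items of $I_{k-1}$ in a level-$(k-1)$ cube, find the highest node inside it and descend, stopping at marked nodes and leaves. The number of nodes visited is linear in the number of items found. We do this for at most $54^dN/s$ cubes, and find $2^{O(d)}N$ items in total. ∎

Combining the two lemmas gives the reduction on which Theorems 1 and 3 rest.

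**Lemma 7.** Let $B\subset\mathbb H^d$ be finite and let $s\ge m(\varepsilon)$. There is a set $W\subset\mathbb H^d$ with $|W|\le2m(\varepsilon)|B|/s$, and for every $a\in\mathbb H^d$ a list $L(a)\subseteq B\cup W$ of at most $3\cdot54^ds$ points, with the following property. For every $b\in B$, some $w\in L(a)\cap(W\cup\{b\})$ satisfies
$$\rho(a,w)+\rho(w,b)\le\rho(a,b)+\varepsilon\varphi(\rho(a,b)).$$

*Proof.* Apply Lemma 6, and let $W$ be the set of portals of all rings in $\mathcal R$. Let $L(a)$ consist of $B_a$ and the portals of the rings in $\mathcal R_a$. Its size is at most the cost of the record of $a$. If $b\in B_a$, take $w=b$. Otherwise apply Lemma 5 to a ring of $\mathcal R_a$ separating $a$ from $b$. ∎

## 4. Proof of Theorem 1

Put $P_0=P$, $\varepsilon_i=\varepsilon/2^{i+3}$ and $s_i=2^{d+2}m(\varepsilon_i)$. Round $i=0,1,\dots$ has two steps, both with parameters $\varepsilon_i$ and $s_i$.

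1. Apply Lemma 7 to $B=P_i$, obtaining $W_i$ and lists $L_i$. Join every $a\in P_i$ to all points of $L_i(a)$.
2. Apply Lemma 7 to $B=W_i$, obtaining $W_i'$ and lists $L_i'$. Join every $a\in P_i$ to all points of $L_i'(a)$.

Loops are omitted. Set $P_{i+1}=W_i\cup W_i'$, and stop when this set is empty.

**Size.** We have $|W_i'|\le|W_i|\le|P_i|/2^{d+1}$, so $|P_i|\le2^{-di}n$. The process therefore stops, and it creates at most $n/(2^d-1)\le n/3$ Steiner points. The number of edges added in round $i$ is at most
$$6\cdot54^ds_i|P_i|\le2^{O(d)}M\,2^{i(d-1)/2}\,2^{-di}n\le2^{O(d)}Mn\,2^{-i}.$$
The total is $2^{O(d)}Mn$. Apart from writing the edges, round $i$ takes time $2^{O(d)}|P_i|\log n$. This gives the stated running time.

**Paths.** Fix $p\ne q$ in $P$, and put $D=\rho(p,q)$. We maintain a polygonal path from $p$ to $q$ whose segments are edges of $G$, except for one segment called the *gap*. Initially the gap is $pq$. At the start of round $i$, both ends $u,v$ of the gap lie in $P_i$.

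In the first step, use Lemma 7 with $a=u$ and $b=v$ to obtain $w\in L_i(u)$. If $w=v$, the gap is closed. Otherwise $w\in W_i$, and we replace the gap by the edge $uw$ and the new gap $wv$.

In the second step, use Lemma 7 with $a=v$ and $b=w$ to obtain $w'\in L_i'(v)$. If $w'=w$, the gap is closed. Otherwise $w'\in W_i'$, and we replace the gap by the new gap $ww'$ and the edge $w'v$. Both ends of the gap now lie in $P_{i+1}$.

Since $P_i$ is eventually empty, the gap is eventually closed.

**Error.** Let $\Lambda_t$ be the length of the path, including the gap, after $t$ steps. Put $\eta_t=\varepsilon_{\lfloor t/2\rfloor}$, so that $\sum_{t\ge0}\eta_t=\varepsilon/2$. The gap is no longer than the whole path, so
$$\Lambda_0=D,\qquad\Lambda_{t+1}\le\Lambda_t+\eta_t\varphi(\Lambda_t).$$
We claim that $\Lambda_t\le D+2\varphi(D)\sum_{j<t}\eta_j$. If this holds for $t$, then $\Lambda_t\le2D$. Hence $\varphi(\Lambda_t)\le2\varphi(D)$, and the claim holds for $t+1$. The final path lies in $G$ and has length at most $D+\varepsilon\varphi(D)$. ∎

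## 5. Proof of Theorem 2

Put $\mu=(10^{-6}/\varepsilon)^{(d-1)/2}$. If $\mu<1$, the bound follows from connectivity. So assume $\varepsilon\le10^{-6}$.

We use the Klein model. It is the open unit ball, its geodesics are straight lines, and $\rho(0,y)=\operatorname{artanh}|y|$. The hyperbolic norm of a tangent vector $\xi$ at $y$ satisfies
$$|\xi|\le\|\xi\|_y\le\frac{|\xi|}{1-|y|^2}.\tag{4}$$

Let $U$ be a maximal $100\sqrt\varepsilon$-separated subset of the ball $\{u\in\mathbb R^{d-1}:|u|\le1/10\}$. Comparing volumes gives $|U|\ge\mu$. Fix $r\in[0.9,1)$ and put
$$g(u)=\sqrt{r^2-|u|^2},\qquad a_u=(u,-g(u)),\qquad b_u=(u,g(u)).$$
On this ball, $g$ is 1-Lipschitz and exceeds $0.8$. As $r\to1$, the points $a_u,b_u$ with $u\in U$ tend to distinct boundary points. So we can choose $r$ to make their pairwise hyperbolic distances at least $R$.

Put $\eta=6\sqrt\varepsilon$. Say that a line *serves* $(u,v)\in U^2$ if it passes within Euclidean distance $\eta$ of both $a_u$ and $b_v$.

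**Claim A.** A line serves at most one pair.

Suppose that it serves $(u,v)$, and call the last coordinate vertical. Along the line, the ratio of horizontal to vertical displacement is at most $(0.2+2\eta)/(1.6-2\eta)\le1/2$. If the line also passes within $\eta$ of $b_{v'}$, then
$$|v-v'|-2\eta\le\tfrac12\big(|g(v)-g(v')|+2\eta\big)\le\tfrac12|v-v'|+\eta.$$
Thus $|v-v'|\le36\sqrt\varepsilon$, and so $v'=v$. The argument for $u$ is symmetric.

**Claim B.** Let $a=a_u$, $b=b_v$ and $D=\rho(a,b)$. Every polygonal path from $a$ to $b$ of length $\Lambda\le D+\varepsilon$ has an edge whose line serves $(u,v)$.

Parametrize the path $\gamma$ by hyperbolic arc length. Choose $t_0$ so that $\gamma(t_0)$ is equidistant from $a$ and $b$. The common distance $\lambda$ satisfies $0.8\le D/2\le\lambda\le(D+\varepsilon)/2$.

Let $o$ be the hyperbolic midpoint of $ab$. The bisector of $a$ and $b$ is orthogonal to $ab$ at $o$, so
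$$\cosh\rho(o,\gamma(t_0))=\frac{\cosh\lambda}{\cosh(D/2)}\le e^{\varepsilon/2}.$$
Hence $\rho(o,\gamma(t_0))<0.01$.

The origin also lies on the bisector, so $o$ is the point of $ab$ closest to the origin. The segment $ab$ crosses the horizontal hyperplane through $0$ at a point of norm at most $1/10$. Hence $\rho(0,o)<0.11$. It follows that $|\gamma(t)|\le1/2$ whenever $|t-t_0|\le1/4$.

The function $h(t)=\rho(a,\gamma(t))-\rho(b,\gamma(t))$ is 2-Lipschitz, and
$$\int_0^\Lambda(2-h')\,dt=2(\Lambda-D)\le2\varepsilon.$$
So there is a $t$ with $|t-t_0|\le1/4$ such that $y=\gamma(t)$ is interior to an edge and $2-h'(t)\le4\varepsilon$.

Let $\xi=\gamma'(t)$, and let $\zeta_a,\zeta_b$ be the hyperbolic unit vectors at $y$ pointing to $a$ and $b$. Then $h'(t)=\langle\xi,\zeta_b-\zeta_a\rangle_y$, and so
$$\|\xi+\zeta_a\|_y^2+\|\xi-\zeta_b\|_y^2=2(2-h'(t))\le8\varepsilon.$$
Write $b=y+\tau\zeta_b$. We have $|b-y|\le3/2$, and $|\zeta_b|\ge3/4$ by (4), so $0<\tau\le2$. By (4) again,
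$$|y+\tau\xi-b|\le2\sqrt{8\varepsilon}<\eta.$$
The same argument applies to $a$ with $-\xi$. This proves Claim B.

Now put $k=\min\{\lceil\mu\rceil,\lfloor n/2\rfloor\}$ and keep $k$ elements of $U$. By the two claims, the spanner paths between the corresponding $2k$ points use at least $k^2$ distinct edges.

Take $\lfloor n/(2k)\rfloor\ge n/(4k)$ isometric copies of this configuration. Place them at distance at least $R$ from each other, and so far apart that paths with additive error $\varepsilon$ belonging to different copies cannot meet. Put any remaining points far from these and from each other. The spanner then has at least $nk/4\ge\frac n{12}\min\{n,\mu\}$ edges. ∎

## 6. Proof of Theorem 3

Put $\varepsilon'=\varepsilon/3$. Apply Lemma 7 to $B=P$ with error $\varepsilon'$ and $s=m(\varepsilon')$. Then $|W|\le2n$.

Build the spanner of Theorem 1 on $P\cup W$ with parameter $\varepsilon'$. It has $O(n)$ vertices. Run Dijkstra's algorithm with Fibonacci heaps, using all of $P$ as sources. This finds, for every $w\in P\cup W$, a point $\nu(w)\in P$ with
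$$\rho(w,\nu(w))\le\rho(w,P)+\varepsilon'\varphi(\rho(w,P)).$$
Then discard the spanner. The time used is $2^{O(d)}n(\log n+M)$.

The representatives of a query $a$ are the points $\nu(w)$ with $w\in L(a)$, and we return the closest one. Let $b\in P$ be nearest to $a$, at distance $D$. Some $w\in L(a)$ has
$$\rho(a,w)+\rho(w,b)\le D+\varepsilon'\varphi(D)\le2D.$$
Therefore
$$\rho(a,\nu(w))\le\rho(a,w)+\rho(w,b)+\varepsilon'\varphi(2D)\le D+\varepsilon\varphi(D).$$

The regions are the classes of points with the same smallest containing cube in $\mathcal C$, together with the set of points in no such cube. By Lemma 6, $|\mathcal C|\le54^dn/s\le n/M$, and the distinct lists have total size $2^{O(d)}n$. Each region stores a pointer to its list. A query consists of one point location and $2^{O(d)}M$ distance evaluations. ∎

## 7. Proof of Theorem 4

Let $K$ be the least positive integer with $2^K\ge\min\{n,(24K+1)^d\}$. Then $K=O(\min\{\ln n,d\ln d\})$. We construct a spanner with additive error $2\ln(K+5)+82$.

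**Nets and clusters.** Choose $i_0$ so that all Euclidean distances between distinct points of $P$ exceed $2^{i_0+2}$, and put $N_{i_0}=P$. For $i>i_0$, let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise Euclidean distances greater than $2^i$.

Map each point of $N_{i-1}$ to a nearest point of $N_i$. Composing these maps gives $\pi_i:P\to N_i$ with $|p-\pi_i(p)|\le2^{i+1}$. The fibres of $\pi_i$ are the *level-$i$ clusters*. They have diameter at most $2^{i+2}$ and form nested partitions, eventually with a single class.

**A sparse graph at each level.** Let $\Gamma_i$ join distinct points of $N_i$ at Euclidean distance at most $12\cdot2^i$. Let $V_i$ be its set of non-isolated vertices. No two points of $N_{i+5}$ are adjacent in $\Gamma_i$ or have a common neighbour there. Hence $|V_i|\le2|N_i\setminus N_{i+5}|$, and $\sum_i|V_i|\le10n$.

Let $\Gamma_i'$ be a maximal subgraph of $\Gamma_i$ with no cycle of length at most $2K$. The ends of each edge of $\Gamma_i$ are joined in $\Gamma_i'$ by a path of fewer than $2K$ edges.

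We claim that $\Gamma_i'$ has at most $2|V_i|$ edges. Otherwise it has a subgraph of minimum degree at least 3. By the girth condition, more than $2^K$ vertices then lie within $K$ hops of some vertex. These vertices are $2^i$-separated and lie in a ball of radius $12K2^i$. So there are at most $\min\{n,(24K+1)^d\}$ of them, a contradiction. The graphs $\Gamma_i'$ therefore have at most $20n$ edges in total.

**Leaders.** At level $i_0$, each point leads its own cluster. Every higher cluster inherits the leader of one of its children of largest cardinality. Let $\ell_i(p)$ be the leader of the level-$i$ cluster containing $p$.

One point, the *root*, is a leader at all levels. For every other point $p$, define:

- $e(p)$, the first level at which $p$ is not a leader;
- $f(p)=\ell_{e(p)}(p)$;
- $C(p)$, the cluster of $p$ at level $e(p)-1$;
- $j(p)=\lfloor\log_2|C(p)|\rfloor$ and $\tau(p)=e(p)+j(p)$.

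For the root, put $e=j=\tau=\infty$. The level-$e(p)$ cluster of $p$ has at least $2|C(p)|$ points. So $e$, $j$ and $\tau$ all increase strictly from $p$ to $f(p)$.

Suppose that $p\ne p'$ and that $C(p)$ meets $C(p')$. A cluster has only one leader, so we may assume $e(p)<e(p')$. Then $C(p')$ contains the level-$e(p)$ cluster of $p$, and $j(p')>j(p)$. The sets $C(p)$ with a given value $j$ are thus disjoint, and there are at most $n/2^j$ of them.

**The spanner.** Define the *lift* $p^i=(x(p),\,z(p)+K2^i)$. Measuring the Euclidean segment between two lifts gives
$$\rho(p^i,q^i)\le\frac{|p-q|}{K2^i}.$$
We use four kinds of edges.

- *Cross edges* join $\ell_i(u)^i$ to $\ell_i(v)^i$ for each edge $uv$ of $\Gamma_i'$. They have length at most $16/K$.
- *Merge edges* join $p^{\tau(p)}$ to $f(p)^{\tau(p)}$ for each non-root $p$. They have length at most $4\cdot2^{-j(p)}$.
- *Exit edges* join $p^i$ to $\ell_i(p)^i$ for each non-root $p$ and $e(p)\le i\le\tau(p)$. They have length at most 4.
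- *Vertical edges* connect each $p\in P$ and those of its lifts used above into a path, in order of height.

There are at most $n\sum_{j\ge0}(j+2)2^{-j}=6n$ merge and exit edges. So there are at most $26n$ edges of the first three kinds, and at most $52n$ vertical edges.

**Climbing.** Suppose that $\ell_i(p)^i$ is an endpoint of a cross edge. We claim that
$$\rho_G(p,\ell_i(p)^i)\le\ln\frac{z(p)+(K+4)2^i}{z(p)}+24.\tag{5}$$
Start with $u=p$. While $\tau(u)<i$, climb vertically to $u^{\tau(u)}$, take the merge edge, and replace $u$ by $f(u)$. This keeps $u$ in the level-$i$ cluster of $p$. Once $\tau(u)\ge i$, climb to $u^i$. If $i<e(u)$, then $u=\ell_i(p)$ and we have arrived. Otherwise, take the exit edge.

All vertical moves go upward, because $\tau$ increases. The other edges have total length at most $4\sum_{j\ge0}2^{-j}+4=12$, because $j$ increases. They lower $\ln z$ by at most 12 in total. So the length of the path exceeds its net gain in $\ln z$ by at most 24. The final height is at most $z(p)+(K+4)2^i$, which proves (5).

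**Error.** For $p\ne q$ in $P$, choose $i\ge i_0$ with $4\cdot2^i<|p-q|\le8\cdot2^i$. Then $\pi_i(p)$ and $\pi_i(q)$ are distinct and adjacent in $\Gamma_i$. Hence $\ell_i(p)^i$ and $\ell_i(q)^i$ are joined by cross edges of total length at most 32.

The number $A=|p-\bar q|$ is at least each of $z(p)$, $z(q)$ and $2^i$. By (5) and then (1),
$$\rho_G(p,q)\le\ln\frac{(K+5)^2A^2}{z(p)z(q)}+80\le\rho(p,q)+2\ln(K+5)+82.\qquad∎$$

## 8. Embedding the whole space

The discrete model of [PV] is a graph of degree $2^{O(d)}$ that approximates all of $\mathbb H^d$ with additive distortion $O(\log d)$. Burago and Ivanov [BI] had shown that some bounded-degree weighted graph achieves finite additive distortion. For completeness, we record that the "up, across, down" paths of [PV] give distortion $\varepsilon$ once edge weights are allowed. Here the weights need not equal hyperbolic distances.

**Proposition 8.** There are a positively weighted graph $G$ of maximum degree $(2/\varepsilon)^{O(d)}$ and a map $b:\mathbb H^d\to V(G)$ such that $|\rho_G(b(p),b(q))-\rho(p,q)|\le\varepsilon$ for all $p,q\in\mathbb H^d$.

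*Proof.* Let $\delta=\varepsilon/50$. Let $V$ be a maximal $\delta$-separated subset of $(\mathbb H^d,\rho)$, and let $b$ be a nearest-point map to $V$.

Give each $v\in V$ the parent $f(v)=b(x(v),4z(v))$, joined to it by a *forest edge* of weight $\ln(z(f(v))/z(v))$. We have $3\le z(f(v))/z(v)\le5$ and $|x(f(v))-x(v)|\le\frac43\delta z(f(v))$. Summing a geometric series shows that
$$\text{every ancestor }u\text{ of }v\text{ lies within hyperbolic distance }2\delta\text{ of }(x(v),z(u)).\tag{6}$$
Also join all $u,v\in V$ with $\rho(u,v)\le R:=2\ln(2/\delta)+1$ by a *cross edge* of weight $\rho(u,v)+4\delta$. Comparing volumes of balls, each vertex has at most $(2\sinh(R+\delta)/\delta)^d=(2/\varepsilon)^{O(d)}$ neighbours.

A simple forest path goes up and then down. By (6), its weight is at least the distance between its ends minus $4\delta$. A simple path with $h$ cross edges has at most $h+1$ forest pieces. Hence $\rho_G\ge\rho-4\delta$ on $V$.

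Conversely, let $p,q\in V$ and $A=|p-\bar q|$. Let $u,v$ be their first ancestors of height at least $\delta A$, possibly $p,q$ themselves. Put $p'=(x(p),z(u))$ and $q'=(x(q),z(v))$. Then $|p-p'|,|q-q'|\le5\delta A$. So replacing $p,q$ by $p',q'$ multiplies the numerator in (1) by at most $1+20\delta$, and leaves it at most $4A$. Therefore $\rho(p',q')\le2\ln(2/\delta)$, and
$$\ln\frac{z(u)}{z(p)}+\rho(p',q')+\ln\frac{z(v)}{z(q)}\le\rho(p,q)+40\delta.$$
By (6), either $u=v$ or $uv$ is a cross edge of weight at most $\rho(p',q')+8\delta$. Thus $\rho_G\le\rho+48\delta$ on $V$. The map $b$ changes distances by at most $2\delta$. ∎
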